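\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\defi}{def}

\begin{document}

\title{The sharp threshold for popular differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite set $A$ of integers let $\la_A(b)=|(A+b)\setminus A|$. Konyagin and Lev proved that at most $2m$ non-zero $b$ satisfy $\la_A(b)\le m$ once $|A|$ exceeds a large multiple of $m\log m$, and gave counterexamples of size about $m\log_2 m$. We show that the true threshold is $m\log_\vp m+O(m)$, where $\vp$ is the golden ratio. The same threshold applies in $\Z_p$, and the upper bound holds in every torsion-free group.

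We obtain this from a theorem of Kneser type, valid in all abelian groups, whose error term is exponentially small and of the correct order. As a consequence, two translates of $A$ by elements of a $k$-element set attain the Cauchy--Davenport bound as soon as $A$ and its complement have at least $k\log_\vp k+O(k)$ elements. This is also best possible.
\end{abstract}

\section{Introduction}

Given a finite subset $A$ of an abelian group $G$ and an element $b\in G$, put
\[ \la_A(b)=|(A+b)\setminus A|,\qquad \defi(A)=\min\{|A|,|G\setminus A|\}. \]
The element $b$ has $|A|-\la_A(b)$ representations as a difference of two elements of $A$, so small values of $\la_A$ correspond to popular differences. Lower bounds for $\la_A$ have been a basic tool in the study of subset sums since the work of Erd\H os and Heilbronn \cite{EH} and Olson \cite{O}. If $A$ is an interval of more than $m$ integers, then exactly $2m$ non-zero $b$ have $\la_A(b)\le m$. Konyagin and Lev showed that no sufficiently large set has more.

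\begin{theorem}\label{kl}\cite{KL} There is a constant $c>0$ such that, if $A\subset\Z$ is finite, $|A|\ge2$ and $1\le m<c|A|/\log|A|$, then at most $2m$ non-zero integers $b$ satisfy $\la_A(b)\le m$.\end{theorem}

They also showed that the conclusion can fail with $|A|>m\log_2(m/2)$. Analogues of Theorem \ref{kl} in $\Z_p$, for $p$ prime, are due to Lev \cite{L}, who assumed $m<\sqrt{p/8}$, and to Huicochea \cite{Hu}. So the threshold is known to have order $m\log m$, but to our knowledge its asymptotic value has remained open in both groups. We determine it up to $O(m)$. Throughout, $m$ is a positive integer, $\vp=(1+\sqrt5)/2$, and $K$ denotes a sufficiently large absolute constant.

\begin{theorem}\label{threshold} Let $G$ be $\Z$ or $\Z_p$, and let $A\subset G$ be finite with $\defi(A)\ge m\log_\vp m+Km$. Then at most $2m$ non-zero $b\in G$ satisfy $\la_A(b)\le m$.\end{theorem}

\begin{theorem}\label{example} For every $m$ there is a finite set $A\subset\Z$ with $|A|\ge m\log_\vp m-4m$ such that $\la_A(b)\le m$ whenever $|b|\le m+1$.\end{theorem}

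\begin{remark} The sets of Theorem \ref{example} may be reduced modulo any large prime. Thus in both groups the best constant in Theorem \ref{kl} is asymptotically $\log\vp=0.4812\ldots$, whereas the example in \cite{KL} corresponds to $\log 2=0.6931\ldots$. We do not determine the coefficient of the linear term.\end{remark}

Bollob\'as, Leader and Tiba \cite{BLT} proved that for finite non-empty $A,B\subset\Z$ with $|A|\ge|B|$, some three translates of $A$ by elements of $B$ cover at least $|A|+|B|-1$ points. They asked when two translates suffice, and observed that by Theorem \ref{kl} they do if $|A|\ge K|B|\log|B|$. We give the sharp condition, in a form which applies to any abelian group.

\begin{theorem}\label{two} Let $A,B$ be finite subsets of an abelian group $G$, with $|B|=k\ge2$ and $G=\langle B-B\rangle$. If $\defi(A)\ge k\log_\vp k+Kk$, then there are $b,b'\in B$ and a finite proper subgroup $H$ of $G$ such that
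\[ |A+\{b,b'\}|\ge|A|+|B+H|-|H|. \]\end{theorem}

\begin{remark} In $\Z_p$ the condition $G=\langle B-B\rangle$ is automatic and the bound is $|A|+|B|-1$. Reduction modulo a large prime gives the same statement for $\Z$. Taking $B=\{0,\dots,m+1\}$ in Theorem \ref{example} shows that the hypothesis on $A$ is sharp up to the value of $K$.\end{remark}

In the absence of torsion, commutativity can be dispensed with.

\begin{theorem}\label{tf} Let $A$ be a finite subset of a torsion-free group with $|A|\ge m\log_\vp m+Km$. Then at most $2m$ elements $b\neq1$ satisfy $|Ab\setminus A|\le m$.\end{theorem}

Theorems \ref{threshold}, \ref{two} and \ref{tf} all rest on the following result.

\begin{theorem}\label{main} Let $B$ be a finite generating set of an abelian group $G$ with $0\in B=-B$. Let $A\subset G$ be finite, with $n=\defi(A)\ge2m$ and $\la_A(b)\le m$ for all $b\in B$. Then $G$ has a finite proper subgroup $H$ with
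\[ |B+H|-|H|\le 2m\big(1+K\vp^{-n/m}\big). \]\end{theorem}

\begin{remark} The error term has the right order; see the end of Section \ref{sex}. For $A,C\subset\Z_p$ with $C\cap(-C)=\emptyset$ and $n\ge2|C|>0$, the theorem gives $\max_{c\in C}\la_A(c)\ge(1-K\vp^{-n/|C|})|C|$. The corresponding estimates of Hamidoune, Llad\'o and Serra \cite[Lemma 3.1]{HLS} and Griffiths \cite[Lemma 5.2]{G} have relative error of order $|C|/n$.\end{remark}

Section \ref{sded} derives Theorems \ref{threshold} and \ref{two} from Theorem \ref{main}. Section \ref{sprel} contains the lemmas needed for Theorem \ref{main}, which is proved in Section \ref{smain}. Theorems \ref{example} and \ref{tf} are proved in Sections \ref{sex} and \ref{stf}. We end the introduction with notation and some standard facts.

Logarithms without a subscript are natural, and all implied constants are absolute. We write $rB$ for the $r$-fold sumset $B+\dots+B$, and $\la$ for $\la_A$. We use the following elementary properties.

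\smallskip
\noindent(i) $\la(-b)=\la(b)$ and $\la(b+c)\le\la(b)+\la(c)$.\\
(ii) If $G$ is finite then $\la_{G\setminus A}=\la_A$.\\
(iii) $\sum_{b\in G}(|A|-\la(b))=|A|^2$.
\smallskip

The stabiliser of $X\subset G$ is the subgroup $\{g:X+g=X\}$.

\begin{theorem}[Kneser \cite{Kn}] If $X,Y$ are finite non-empty subsets of an abelian group and $H$ is the stabiliser of $X+Y$, then $|X+Y|\ge|X+H|+|Y+H|-|H|$.\end{theorem}

\section{Proofs of Theorem \ref{threshold} and Theorem \ref{two}}\label{sded}

Suppose that Theorem \ref{main} holds with the constant $K_*$, and choose $K>2$ with $\vp^K>2K_*$. If $n\ge m\log_\vp m+Km$ then $2mK_*\vp^{-n/m}<1$. In this range the conclusion of Theorem \ref{main} therefore reads
\begin{equation}\label{exact} |B+H|-|H|\le2m. \end{equation}

\begin{proof}[Proof of Theorem \ref{threshold}] Let $B=\{b:\la(b)\le m\}$. This set is symmetric and contains $0$, and it lies in $A-A$ because $m<|A|$. If $G=\Z_p$ and $B\neq\{0\}$, then $B$ generates $G$ and the only proper subgroup is trivial, so (\ref{exact}) gives $|B|\le2m+1$. If $G=\Z$, reduce modulo a prime $p>2|A|$ so large that reduction is injective on $A-A$. This preserves $|A|$ and $|B|$ and does not increase $\la$, so the first case applies.\end{proof}

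\begin{proof}[Proof of Theorem \ref{two}] Let $m$ be the maximum of $\la$ on $B-B$, so that $\max_{b,b'}|A+\{b,b'\}|=|A|+m$. Since $B-B$ generates $G$ and $A$ is neither empty nor all of $G$, we have $m\ge1$. If $m\ge k-1$ we take $H=\{0\}$.

Otherwise (\ref{exact}), applied to $B-B$, provides a finite proper subgroup $H_0$ with $|B-B+H_0|-|H_0|\le2m$. We cannot have $B-B+H_0=G$, as this would give $2m\ge|G|/2\ge\defi(A)$. Hence the stabiliser $H$ of $B-B+H_0$ is a finite proper subgroup containing $H_0$. By Kneser's theorem for $B+H_0$ and $-B$,
\[ 2m\ge 2|B+H|-|H|-|H_0|\ge2\big(|B+H|-|H|\big).\qedhere \]\end{proof}

\section{Some preliminary lemmas}\label{sprel}

A set $B$ which violates (\ref{exact}) has rapidly growing sumsets, by Kneser's theorem, while (i) and (iii) limit that growth. Our first four lemmas use this to place $B$ in the preimage of a short interval. In them we assume that $B$ is a finite generating set of $G$ with $0\in B=-B$, that $|A|=n\le|G|/2$, that $\la\le m$ on $B$, and that
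\begin{equation}\label{grow} |X+B|\ge\min\{|G|,|X|+2m\}\quad\text{for all finite non-empty }X\subset G. \end{equation}
The first proof combines subadditivity with integration of (iii) over the level sets of $\la$, a technique used by Griffiths \cite[Lemma 3.4]{G}.

\begin{lemma}\label{balls} If $r\ge1$ and $n\ge(r+1)^2m$ then $|rB|\le(2r+3)m$.\end{lemma}

\begin{proof} Let $X_t=\{b\in G:\la(b)\le t\}$. By (iii), $\int_0^n|X_t|\,dt=n^2$. Suppose that $|rB|>(2r+3)m$, and let $rm\le t<n$. By (i) we have $X_t\supset\lfloor t/m\rfloor B$, so repeated use of (\ref{grow}) gives
\[ |X_t|\ge\min\big\{2n,\ |rB|+2m(\lfloor t/m\rfloor-r)\big\}\ge\min\{2n,2t+m\}. \]
Integrating over $rm\le t<n$ we obtain
\[ n^2\ge n^2-r^2m^2+m\big(n-rm-m/2\big)>n^2, \]
a contradiction.\end{proof}

Let $\|x\|$ be the least $r\ge0$ with $x\in rB$, where $0B=\{0\}$. The distance between $x$ and $y$ is $\|x-y\|$.

\begin{lemma}\label{three} If $n\ge441m$ then among any three elements of norm $7$, some two are at distance at most $6$.\end{lemma}

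\begin{proof} Otherwise $10B$ contains four disjoint translates of $3B$, centred at $0$ and at the three given elements. But $|3B|\ge6m$ by (\ref{grow}), and $|10B|\le23m$ by Lemma \ref{balls}.\end{proof}

Next we show that the growth stays linear at every scale. For related results on groups and transitive graphs see \cite{WD,DM}.

\begin{lemma}\label{linear} If $n\ge441m$ then $|RB|\le45Rm$ for all $R\ge1$.\end{lemma}

\begin{proof} By Lemma \ref{balls}, $|20B|\le43m<|G|$, so some element has norm $21$. Splitting a shortest representation of it into three equal parts gives $z_1,z_2,z_3$ of norm $7$ with $\|z_i+z_j\|=14$ for $i\ne j$. By Lemma \ref{three} we may assume $\|z_1-z_2\|\le6$. Then $x=z_1$ satisfies $\|2x\|\ge8$. Applying Lemma \ref{three} again, every element of norm $7$ is within distance $6$ of $x$ or $-x$.

It follows that if $\|y\|\ge7$ then $y-x$ or $y+x$ has norm less than $\|y\|$. By induction $RB\subset\{ix:|i|\le R\}+6B$, and so $|RB|\le(2R+1)\cdot15m$.\end{proof}

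The Fourier argument in the next proof is a version of the usual rectification method; compare \cite{GR}.

\begin{lemma}\label{hom} There is an absolute constant $K_0\ge441$ with the following property. If $G$ is finite and $n\ge K_0m$, then there are a surjective homomorphism $\psi:G\to\Z_q$, with kernel $H$, and an integer $1\le N\le q/10$, such that

\smallskip
\noindent(a) $B\subset P:=\psi^{-1}([-N,N])$, and $\psi(b_0)=N$ for some $b_0\in B$;\\
(b) $M:=N|H|$ is $O(m)$;\\
(c) $\la(y)=O(m)$ for every $y\in P$.\end{lemma}

\begin{proof} Let $R=\lfloor|G|/(300m)\rfloor\ge|G|/(600m)$. By Lemma \ref{linear}, $6RB\neq G$, and some $r$ with $R\le r<2R$ has $|(r+1)B\setminus rB|\le90m$. Put $Y=rB$ and $\alpha=|Y|/|G|$. By (\ref{grow}), $\alpha\ge1/300$.

For a character $\chi$ write $\widehat Y(\chi)=|G|^{-1}\sum_{y\in Y}\overline{\chi(y)}$. There is an element $z\notin3Y$, and for it $\sum_\chi\widehat Y(\chi)^3\chi(z)=0$. Since $\sum_\chi|\widehat Y(\chi)|^2=\alpha$, some non-trivial $\chi$ has $|\widehat Y(\chi)|\ge\alpha^2$. For $b\in B$ we have
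\[ |1-\chi(b)|\,|\widehat Y(\chi)|\le|Y\triangle(Y+b)|/|G|\le180m/|G|. \]
Let $q_0$ be the order of $\chi$, so that $|\ker\chi|=|G|/q_0$. The last inequality shows that $\chi(b)=\exp(2\pi i\,t_b/q_0)$ for an integer $t_b$ with $|t_b|\,|\ker\chi|\le K_1m$, where $K_1$ is absolute. Take $K_0=\max\{441,5K_1\}$. Then $|t_b|\le q_0/10$, so $t_{-b}=-t_b$ and $t_0=0$.

Let $\Gamma$ be the subgroup of $\Z\times G$ generated by $\widetilde B=\{(t_b,b):b\in B\}$. Its first projection has non-zero image, since $\chi$ is non-trivial and $B$ generates $G$. Dividing by the positive generator of this image gives a surjection $\theta:\Gamma\to\Z$, whose kernel is $\{0\}\times H$ for some $H\le\ker\chi$. The second projection maps $\Gamma$ onto $G$, and $\theta$ maps its kernel onto $q\Z$ for some $q\ge1$. Hence $\theta$ induces a surjection $\psi:G\to\Z_q$ with kernel $H$. Let $N\ge1$ be the maximum of $\theta$ on $\widetilde B$, attained at $\widetilde b_0=(t_{b_0},b_0)$. Then (a) holds, and $M\le K_1m\le|G|/10$. This gives (b) and $N\le q/10$.

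For (c), consider the group $\Gamma/\langle\widetilde b_0\rangle$, which has order $M$. The image of $\widetilde B$ generates it and has at least $|B|/3\ge2m/3$ elements. In the corresponding Cayley graph, every third vertex of a shortest path gives a family of vertices with disjoint closed neighbourhoods. The diameter $d$ is therefore at most $9M/(2m)=O(1)$. Any $y\in\Gamma$ with $|\theta(y)|\le N$ can be written as $y'+j\widetilde b_0$ with $y'\in d\widetilde B$, and necessarily $|j|\le d+1$. So $P\subset(2d+1)B$, and (c) follows from (i).\end{proof}

Our last lemma is independent of the others. It is where the golden ratio enters.

\begin{lemma}\label{circle} Let $U$ be a set of $f$ points, each assigned a position in $\Z_N$, with repetitions allowed. Let $L$ be an integer with $1\le L\le N/5$. For $y\in U$ with position $x$, let $v(y)$ be the number of points with position in the arc $\{x-L,\dots,x-1\}$. Let $\Phi$ be a non-increasing function on $[0,\infty)$ with $\Phi(t)=1/t$ for $t\ge f/3$. Then every $U'\subset U$ of size $a\ge1$ satisfies
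\[ \sum_{y\in U'}\Phi(v(y))+\frac1\vp\log\frac fa\ \ge\ \sqrt5\log\vp. \]\end{lemma}

\begin{proof} Number the points of $U$ so that $v(y_1)\ge\dots\ge v(y_f)$. We first show that
\begin{equation}\label{rank} v(y_i)\le\max\{f-i,f/3\}. \end{equation}
If this fails, then the arc of each of $y_1,\dots,y_i$ holds more than $f-i$ points, and so holds one of $y_1,\dots,y_i$. We can therefore walk backwards around $\Z_N$ indefinitely, in steps of length between $1$ and $L$, visiting only these points. Lift the positions visited to integers. Let $x$ be the first, let $x'$ be the first which is at most $x-L$, and let $x''$ be the first which is at most $x'-L$. The arcs of $x,x',x''$ are disjoint in $\Z$ and lie within $5L\le N$ consecutive integers, so they are disjoint in $\Z_N$. Each holds more than $f/3$ points, which is impossible.

Put $\rho=f/a\ge1$. By (\ref{rank}),
\[ \sum_{y\in U'}\Phi(v(y))\ge\sum_{i=1}^a\frac1{\max\{f-i,f/3\}}\ge\int_0^a\frac{dt}{\max\{f-t,f/3\}}. \]
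If $a\ge2f/3$ the integral is at least $\log3=1.098\ldots$, which exceeds $\sqrt5\log\vp=1.076\ldots$. Otherwise it equals $\log(\rho/(\rho-1))$. As $1+1/\vp=\vp$, the left-hand side of the desired inequality is then at least $\vp\log\rho-\log(\rho-1)$. This function of $\rho$ is least at $\rho=\vp^2$, where its value is $(2\vp-1)\log\vp=\sqrt5\log\vp$.\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

It is enough to treat finite groups. Indeed, suppose $G=\Z^r\times G_0$ with $r\ge1$ and $G_0$ finite, and project to $\Z_p^r\times G_0$ for a large prime $p$. The projection is injective on $A$ and on $B+G_0$, and it preserves $n$ and does not increase $\la$. Let $H$ be the subgroup supplied by the finite case. Since $B+H$ contains at least two cosets of $H$, we have $|H|\le2m(1+K)<p$. So $H\le G_0$, and $H$ serves for $G$ as well.

Let $G$ be finite. By (ii) we may assume $|A|=n\le|G|/2$. By (iii), $|B|\le n^2/(n-m)\le2n$. So if $n<K_0m$, the trivial subgroup satisfies the conclusion provided $K\ge K_0\vp^{K_0}$. We assume from now on that $n\ge K_0m$.

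Write the minimum of $|B+H|-|H|$ over all proper subgroups $H$ as $2m+2\delta$. We may assume $\delta>0$, and then the theorem follows from the estimate
\begin{equation}\label{goal} n\le m\log_\vp(m/\delta)+O(m), \end{equation}
which we now prove. Kneser's theorem gives (\ref{grow}), so Lemma \ref{hom} applies. Take $\psi,q,H,N,M,P,b_0$ from that lemma, and put
\[ u=|H|,\qquad D=M-m. \]
Since $2m+2\delta\le|B+H|-u\le2M$, we have $D\ge\delta>0$. Considering the trivial subgroup shows that $|B|>2m$, whence $|P\setminus B|<2D+u$. By symmetry,
\begin{equation}\label{missing} |\psi^{-1}([1,N])\setminus B|<D+u/2. \end{equation}

Here is the plan. We cut $G$ into windows of size $M$, and show that $A$ or its complement has points in every window. We call these points holes. Starting from a window with fewest holes, their number must grow geometrically in both directions, and Lemma \ref{circle} determines how slow this growth can be.

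Let $E$ be either $A$ or $G\setminus A$. For $x\in\Z$ let $w(x)=|E\cap\psi^{-1}([x,x+N))|$, a function of period $q$. We have
\[ w(x+1)-w(x)=\sum_{\psi(y)=x}\big(1_E(y+b_0)-1_E(y)\big). \]
So the total variation of $w$ over a period is at most $2\la(b_0)\le2m$, and hence $\max w-\min w\le m$. Put $h=\min w$ and $h'=M-\max w$, so that $h+h'\ge D$. Complementing $E$ exchanges $h$ and $h'$, so we may choose $E$ with
\begin{equation}\label{hbig} h\ge h',\qquad h\ge D/2>0. \end{equation}
The elements of $E$ are the holes. We shall bound $|G\setminus E|$, which is at least $n$.

Choose integers $x_0\le x_1<x_0+q$ with $w(x_0)=h$ and $w(x_1)=M-h'$. For $k\in\Z$ define
\[ W_k=\psi^{-1}\big([x_0+kN,\,x_0+(k+1)N)\big),\qquad a_k=|E\cap W_k|, \]
so that $h\le a_k\le M$. Let $I$ be the set of non-zero integers $k$ with
\[ -\Big\lfloor\frac{x_0+q-x_1}N\Big\rfloor<k<\Big\lfloor\frac{x_1-x_0}N\Big\rfloor, \]
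and let $s_k$ be the sign of $k$. The windows $W_k$ with $k\in I$ are disjoint, and they cover all but at most $4M$ elements of $G$. A hole and a non-hole in the same window differ by an element of $P$. Therefore Lemma \ref{hom} gives
\begin{equation}\label{crude} \sum_{k\in I}a_k(M-a_k)\le\sum_{y\in P}\la(y)=O(M^2). \end{equation}
For $k\in I$ and $b\in B$ let
\[ g_k(b)=|\{y\in E\cap W_k:\ y+s_kb\notin E\}|. \]

\begin{lemma}\label{budget} If $b\in B$ and $\psi(b)=N-j$ with $0\le j<N$, then
\[ \sum_{k\in I}g_k(b)\le ju-D+2h. \]\end{lemma}

\begin{proof} Put $t=N-j$, and split $G$ into $G^+=\psi^{-1}([x_0,x_1))$ and $G^-=\psi^{-1}([x_1-q,x_0))$. Let $g^+$ be the number of $y\in G^+$ with $y\in E$ and $y+b\notin E$. Let $g^-$ be the number of $y\in G^-$ with $y\notin E$ and $y+b\in E$. If $k\in I$ is positive then $W_k\subset G^+$, and if it is negative then $W_k-b\subset G^-$. Hence $\sum_kg_k(b)\le g^++g^-$.

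By telescoping, the sum $\Delta=\sum_{y\in G^+}(1_E(y+b)-1_E(y))$ satisfies
\[ \Delta=|E\cap\psi^{-1}([x_1,x_1+t))|-|E\cap\psi^{-1}([x_0,x_0+t))|\ge tu-h'-h. \]
The number of $y\in G^+$ with $y\notin E$ and $y+b\in E$ is $\Delta+g^+$, so $\la(b)=\Delta+g^++g^-$. It follows that $g^++g^-\le m-tu+2h=ju-D+2h$.\end{proof}

Let $\eta=\max\{h,u/8\}$. We first dispose of the windows in which the number of holes is small compared with $|H|$.

\begin{claim} At most six indices $k\in I$ have $a_k<\eta$.\end{claim}

\begin{proof} There are no such indices unless $h<\eta=u/8$. In that case $D<u/4$ by (\ref{hbig}). So by (\ref{missing}) the set $B'=B\cap\psi^{-1}(N)$ has more than $u/4=2\eta$ elements. Suppose that $k\in I$, $|k|\ge2$ and $a_k<\eta$, and put $k'=k-s_k\in I$. For each hole $y\in W_{k'}$ the set $y+s_kB'$ lies in $W_k$, so fewer than half of its elements are holes. Thus $\sum_{b\in B'}g_{k'}(b)\ge h|B'|/2$. By Lemma \ref{budget} these sums total at most $2h|B'|$ over all $k'\in I$. This leaves room for at most four such $k$, apart from $k=\pm1$.\end{proof}

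Let $J=\{k\in I:\eta\le a_k\le M/2\}$. By (\ref{crude}), the windows with $a_k>M/2$ contain $O(M)$ non-holes in all. Together with the Claim, this gives
\begin{equation}\label{nJ} n\le|J|M+O(M). \end{equation}

\begin{lemma}\label{count} We have $|J|\le\log_\vp(M/h)+O(1)$.\end{lemma}

\begin{proof} By (\ref{crude}),
\begin{equation}\label{suma} \sum_{k\in J}a_k=O(M). \end{equation}
If $\eta\ge M/1000$ this shows $|J|=O(1)$, and we are done. So let $\eta<M/1000$. Then $N>125$; put $L=\lfloor N/5\rfloor$.

List the elements of $B\cap\psi^{-1}([N-L,N-1])$ as $c_1,\dots,c_T$, in such a way that $j_i=N-\psi(c_i)\in[1,L]$ is non-decreasing. By (\ref{hbig}) we have $D+3u/2\le14\eta$. So (\ref{missing}) gives
\[ M/6\le M/5-14\eta\le T\le M/5. \]
It also gives $(j_i-1)u\le i-1+D+u/2$. Hence, by Lemma \ref{budget},
\[ \sum_{k\in I}g_k(c_i)\le i-1+3u/2+2h\le i-1+14\eta. \]
We take a weighted sum of these inequalities. Let $\sigma=\eta/3$, and define
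\[ \Phi(t)=\int_t^\infty\frac{ds}{\max\{s,\sigma\}^2},\qquad\omega_i=\Phi(i-1)-\Phi(i). \]
The weights $\omega_i$ are positive and non-increasing. Also $\Phi(t)\le1/t$, with equality for $t\ge\sigma$. Writing $S_k=\sum_{i=1}^T\omega_ig_k(c_i)$, we obtain
\begin{equation}\label{upper} \sum_{k\in I}S_k\le\int_0^T\frac{s+42\sigma}{\max\{s,\sigma\}^2}\,ds\le\log\frac Mh+O(1). \end{equation}

To bound $S_k$ from below, we superimpose the holes of $W_k$ and those of the next window outwards. For $k\in I$ let
\[ U_k=(E\cap W_k)\cup\big((E\cap W_{k+s_k})-s_kb_0\big)\subset W_k. \]
Its size is $f_k=a_{k+s_k}+g_k(b_0)$, and $f_k\ge a_k$. Consequently
\[ 0\le\log\frac{f_k}{a_k}\le\log\frac{a_{k+s_k}}{a_k}+\frac{g_k(b_0)}h. \]
Now sum over $k\in I$. The first term on the right telescopes, separately for positive and for negative $k$, and Lemma \ref{budget} bounds the sum of the second by $2$. Thus
\begin{equation}\label{tele} \sum_{k\in I}\log\frac{f_k}{a_k}\le2\log\frac Mh+2. \end{equation}

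Fix $k\in J$. Give $y\in U_k$ the position $s_kx\bmod N$, where $x$ is the integer in $[x_0+kN,x_0+(k+1)N)$ representing $\psi(y)$. Define $v(y)$ as in Lemma \ref{circle}. Let $y\in E\cap W_k$, and suppose that $y+s_kc_i$ is a hole. This hole lies in $W_k$ or in $W_{k+s_k}$. Subtracting $s_kb_0$ in the second case, we get a point of $U_k$ whose position is that of $y$ minus $j_i$. Distinct indices $i$ give distinct points: different values of $j_i$ give different positions, while equal values fall under the same case. So at most $v(y)$ indices $i$ make $y+s_kc_i$ a hole.

As the weights are non-increasing, the remaining indices have total weight at least $\Phi(v(y))-\Phi(T)\ge\Phi(v(y))-6/M$. Summing over $y$,
\[ S_k\ge\sum_{y\in E\cap W_k}\Phi(v(y))-\frac{6a_k}M. \]
Since $f_k/3\ge\eta/3=\sigma$, Lemma \ref{circle} applies with $U=U_k$ and $U'=E\cap W_k$. It gives
\[ S_k+\frac1\vp\log\frac{f_k}{a_k}+\frac{6a_k}M\ge\sqrt5\log\vp. \]
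We add these inequalities over $k\in J$, and use (\ref{suma}), (\ref{upper}) and (\ref{tele}). The result is
\[ |J|\sqrt5\log\vp\le\Big(1+\frac2\vp\Big)\log\frac Mh+O(1). \]
Since $1+2/\vp=\sqrt5$, the lemma follows.\end{proof}

By (\ref{nJ}), Lemma \ref{count} and (\ref{hbig}), we have $n\le M\log_\vp(M/D)+O(M)$. Recall that $M=m+D=O(m)$ and $\delta\le D$. Therefore
\[ M\log\frac MD=(m+D)\log\Big(1+\frac mD\Big)\le m\log\Big(1+\frac m\delta\Big)+m\le m\log\frac m\delta+O(m). \]
This is (\ref{goal}), and the proof of Theorem \ref{main} is complete.

\section{Proof of Theorem \ref{example}}\label{sex}

Equality in Lemma \ref{circle} suggests that the number of holes should be multiplied by $\vp^2$ from one window to the next. We achieve this by using the Fibonacci numbers of even index on one side and those of odd index on the other.

Let $F_1=F_2=1$ and $F_{i+1}=F_i+F_{i-1}$, and put $N=m+1$. Let $R_0=L_0=\{0\}$. For $k\ge1$, let $R_k$ consist of the largest $\min\{F_{2k},N\}$ integers in $((k-1)N,kN]$. Let $L_k$ consist of the smallest $\min\{F_{2k+1},N\}$ integers in $[-kN,-(k-1)N)$. Define
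\[ A=\Z\setminus\bigcup_{k\ge0}(R_k\cup L_k). \]
If $r$ is the largest index with $F_r\le N$, then
\[ |A|=\sum_{i=2}^r(N-F_i)=(r-1)N-F_{r+2}+2. \]
We have $F_{r+2}\le3F_r\le3N$ and $\vp^r\ge F_{r+1}>N$. So $|A|>N(\log_\vp N-4)$, which implies the required bound on $|A|$.

Let $1\le b\le N$ and $j=N-b$. The value $\la(b)$ is the number of maximal arithmetic progressions of difference $b$ in $A$. Each of them meets $(-b,0]$, or lies in $[1,\infty)$, or lies in $(-\infty,-b]$. We count them as follows.

\begin{itemize}
\item A progression which meets $(-b,0]$ does so at a non-zero point, as $0\notin A$. Assign that point to it.
\item A progression in $[1,\infty)$ has a first term $x$, with $x-b\notin A$. Either $x-b\in R_k$ for some $k\ge0$, or $-b<x-b<0$. In the latter case assign the point $x-b$ to it.
\item A progression in $(-\infty,-b]$ has a last term $x$, with $x+b\in L_k$ for some $k\ge0$.
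\end{itemize}
No point of $(-b,0)$ is assigned twice. Hence
\begin{equation}\label{runs} \la(b)\le b-1+\sum_{k\ge0}|(R_k+b)\cap A|+\sum_{k\ge0}|(L_k-b)\cap A|. \end{equation}

If $|R_{k+1}|=N$, then $A$ has no element to the right of $\min R_k$, and $(R_k+b)\cap A$ is empty. Otherwise neither $R_k$ nor $R_{k+1}$ is truncated. The elements of $R_k+b$ are the numbers $(k+1)N-s$ with $j\le s<j+|R_k|$, and those with $s<|R_{k+1}|$ are not in $A$. So $|(R_k+b)\cap A|$ is at most the length of the real interval
\[ [0,j]\cap\big[\,|R_{k+1}|-|R_k|,\ |R_{k+1}|\,\big]. \]
The second interval here is $[0,1]$ for $k=0$, and $[F_{2k+1},F_{2k+2}]$ for $k\ge1$. In the same way, $|(L_k-b)\cap A|$ is at most the length of $[0,j]\cap[F_{2k+2},F_{2k+3}]$ for every $k\ge0$.

The intervals $[0,1],[F_2,F_3],[F_3,F_4],\dots$ have disjoint interiors, so the two sums in (\ref{runs}) total at most $j$. We conclude that $\la(b)\le b-1+j=m$. As $\la(-b)=\la(b)$ and $\la(0)=0$, Theorem \ref{example} is proved.

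\begin{remark} Let $\ell\ge1$ and $A'=\{\ell a+i:a\in A,\ 0\le i<\ell\}$. For $0\le i\le\ell$ we have
\[ \la_{A'}(\ell b+i)=(\ell-i)\la_A(b)+i\la_A(b+1). \]
Thus $\la_{A'}\le m':=\ell m$ on $B=[-m'-\ell,m'+\ell]$, and
\[ |B|-1=2m'(1+1/m)\ge2m'\big(1+\vp^{-4}\vp^{-|A'|/m'}\big). \]
So the error term in Theorem \ref{main} is sharp up to the constant, even when the ratio $|A'|/m'$ is held fixed and $m'\to\infty$.\end{remark}

\section{Proof of Theorem \ref{tf}}\label{stf}

We use two known results. The first is Kemperman's inequality \cite{Ke}: finite non-empty subsets $X,Y$ of a torsion-free group satisfy $|XY|\ge|X|+|Y|-1$. The second is that a finitely generated infinite group of linear growth has an infinite cyclic subgroup of finite index \cite{J,WD}. If such a group is torsion-free, it is itself infinite cyclic.

Write $\la(b)=|Ab\setminus A|$ and $B=\{b:\la(b)\le m\}$. Properties (i) and (iii) hold in multiplicative form, and $B\subset A^{-1}A$ is finite, symmetric and contains $1$. Suppose that $|B|>2m+1$, and let $\Gamma=\langle B\rangle$. Kemperman's inequality gives $|XB|\ge|X|+2m$ for all finite non-empty $X$. The proofs of Lemmas \ref{balls} and \ref{three} use neither commutativity nor the assumption that $B$ generates the whole group. So, taking $K\ge441$, Lemma \ref{three} holds in $\Gamma$ for the left-invariant distance $\|x^{-1}y\|$.

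The Cayley graph of $\Gamma$ is infinite, connected, locally finite and transitive, so it contains a two-way infinite geodesic. Suppose that some vertex $z$ is at distance exactly $7$ from this geodesic. After a translation we may assume that the identity is a nearest point of the geodesic to $z$. Then $z$ and the two points of norm $7$ on the geodesic are pairwise at distance at least $7$, contrary to Lemma \ref{three}. Hence every vertex is within distance $6$ of the geodesic. So $\Gamma$ has linear growth, and we may identify it with $\Z$.

The set $A$ meets finitely many left cosets $g\Gamma$. For each of them, regard $g^{-1}A\cap\Gamma$ as a set of integers, and let $A'\subset\Z$ be a union of disjoint translates of these sets. Then $|A'|=|A|$, and $\la_{A'}(b)\le\la(b)\le m$ for all $b\in B$. Theorem \ref{threshold} now gives $|B|\le2m+1$, a contradiction. This proves Theorem \ref{tf}.

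\begin{thebibliography}{99}
\bibitem{BLT} B. Bollob\'as, I. Leader and M. Tiba, Large sumsets from small subsets, \emph{Israel J. Math.} (2025); arXiv:2204.07559.
\bibitem{DM} M. DeVos and B. Mohar, Small separations in vertex-transitive graphs, \emph{Electron. Notes Discrete Math.} 24 (2006).
\bibitem{EH} P. Erd\H os and H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964).
\bibitem{GR} B. Green and I. Z. Ruzsa, Sets with small sumset and rectification, \emph{Bull. London Math. Soc.} 38 (2006).
\bibitem{G} S. Griffiths, Asymptotically tight bounds on subset sums, arXiv preprint (2008).
\bibitem{HLS} Y. O. Hamidoune, A. S. Llad\'o and O. Serra, On complete subsets of the cyclic group, \emph{J. Combin. Theory Ser. A} 115 (2008).
\bibitem{Hu} M. Huicochea, On the number of popular differences in $\Z/p\Z$, \emph{J. Number Theory} 214 (2020).
\bibitem{J} J. Justin, Groupes et semi-groupes \`a croissance lin\'eaire, \emph{C. R. Acad. Sci. Paris} 273 (1971).
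\bibitem{Ke} J. H. B. Kemperman, On complexes in a semigroup, \emph{Indag. Math.} 18 (1956).
\bibitem{Kn} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953).
\bibitem{KL} S. V. Konyagin and V. F. Lev, The number of popular differences, \emph{Israel J. Math.} 176 (2010).
\bibitem{L} V. F. Lev, Translation invariance in groups of prime order, \emph{J. Number Theory} 131 (2011); arXiv:0912.0721.
\bibitem{O} J. E. Olson, An addition theorem modulo $p$, \emph{J. Combin. Theory} 5 (1968).
\bibitem{WD} A. J. Wilkie and L. van den Dries, An effective bound for groups of linear growth, \emph{Arch. Math.} 42 (1984).
\end{thebibliography}

\end{document}
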